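\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathsf E}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{prop}[defi]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title[Weak stability in the energy space]{Weak stability in the energy space for the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider Leray solutions of the three dimensional Navier--Stokes equations whose initial data converge weakly in $L^2$. It is an open question whether their limit is a Leray solution, because the energy lost in the limit at time zero might reappear later. We prove that it does not reappear if the defect measure of the data vanishes on the sets of zero Hausdorff measure for the gauge $r|\log r|^2$. It is enough, for instance, that the energy does not concentrate in one direction of space. No critical bound is assumed, and local Reynolds numbers may tend to infinity at any rate. If the hypothesis holds up to translations and the limit datum generates a global smooth solution, then the solutions of the sequence are regular outside a vanishing initial layer. Both results come from a scale invariant a priori estimate, with a universal constant, on the energy which can pass from small to large scales. The case of an arbitrary defect measure remains open.
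\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Setting of the problem}
This paper deals with the Cauchy problem
\[
{\rm(NS)}\qquad
\begin{cases}
\partial_t u+\dive(u\otimes u)-\Delta u=-\nabla p\quad\text{in }\R^+\times\R^3,\\
\dive u=0,\qquad u_{|t=0}=u_0,
\end{cases}
\qquad p=\sum_{j,k}R_jR_k(u^ju^k),
\]
where the $R_j$ are the Riesz transforms. The system is invariant under $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and a norm on the data is called critical if this change preserves it. The $L^2$ norm is supercritical, but it is the one on which Leray's global existence theorem \cite{Leray} rests. We work with solutions satisfying the local energy inequality, and we allow their initial energy to be a measure.

\begin{defi}\label{defsol}
Let $u_0\in L^2(\R^3)$ be divergence free and let $\mu_0$ be a finite nonnegative measure on $\R^3$. A \emph{suitable solution with datum $u_0$ and initial energy $\mu_0$} is a distributional solution $u$ of {\rm(NS)}, bounded and weakly continuous from $[0,\infty)$ to $L^2$, with $u(0)=u_0$ and $\nabla u\in L^2(\R^+\times\R^3)$, such that
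\begin{equation}\label{lei}
2\iint\phi|\nabla u|^2\le\int\phi(0,\cdot)\,d\mu_0+\iint\big(|u|^2(\partial_t\phi+\Delta\phi)+J\cdot\nabla\phi\big)
\end{equation}
for all nonnegative $\phi\in C_c^\infty([0,\infty)\times\R^3)$, where $J:=(|u|^2+2p)u$. It is a \emph{Leray solution} if one can take $\mu_0=|u_0|^2dx$.
\end{defi}

Leray solutions in this sense exist for every datum \cite{CKN,Lemarie}. Whether they remain smooth for smooth data is not known, and they need not be unique for general data, see \cite{HQSZ}. A point $(t,x)$ with $t>0$ is \emph{regular} if $u$ is bounded near it, and \emph{singular} otherwise. We denote by $T^\sharp(u_0)$ the supremum of the times of the singular points of all Leray solutions with datum $u_0$, with $T^\sharp(u_0)=0$ if there are none. Leray's argument gives $T^\sharp(u_0)\le C\|u_0\|_{L^2}^4$. Let $\cG$ be the set of data which have a unique Leray solution and satisfy $T^\sharp(u_0)=0$. By weak-strong uniqueness, $\cG$ contains the elements of $L^2\cap L^3$ which generate a global strong solution.

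\medskip
Our subject is the behaviour of solutions when the data converge only {\bf weakly}. Global regularity is stable under strong perturbations in critical spaces \cite{GIP}. Bahouri and Gallagher \cite{BG} showed that it is also stable along weakly convergent sequences which are bounded in a critical anisotropic Besov space, under an anisotropy condition on their frequencies and a vanishing condition on their profiles. This was developed further with Chemin in \cite{BCG}. For weak solutions, stability under weak convergence of the data is known in $\dot H^{1/2}$ \cite{RS}, in $L^3$ \cite{JS,SS}, in $L^{3,\infty}$ \cite{BSS} and in $\dot B^{-1+3/q}_{q,\infty}$ with $q<\infty$ \cite{AB}. All these spaces are critical.

In the energy space the question is open, as recorded in \cite[Section 2]{Lindberg}. Suppose that $u_{0,n}\rightharpoonup u_0$ in $L^2$. Along a subsequence, $|u_{0,n}-u_0|^2dx$ converges vaguely to a measure $\mu$, the {\bf defect measure}, and the corresponding Leray solutions converge to a suitable solution with datum $u_0$. But its initial energy is $|u_0|^2dx+\mu$. The heat equation would destroy the extra energy at once, since it sits at infinite frequency. The nonlinear term might instead bring it back to finite frequencies in an arbitrarily short time. Even for $u_0=0$, it is not known whether the limit vanishes.

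\medskip
Our first result limits such a transfer for every solution, whatever its size.

\begin{defi}\label{defre}
The \emph{Reynolds number} of a finite nonnegative measure $\mu$ at the point $x$ and the scale $r>0$ is
\[
\Rey_\mu(x,r):=\Big(\int\frac{r}{r^2+|x-y|^2}\,d\mu(y)\Big)^{1/2}.
\]
A \emph{range} is a pair $(I,\ell)$, where $I\subset(0,\infty)$ is a Borel set and $\ell:(0,\infty)\to[1,\infty)$ is continuous and nonincreasing. We set
\[
\Theta(I,\ell):=\int_I\frac{dr}{r\,\ell(r)},\qquad
\cC(\mu;I,\ell):=\sup_{r\in I}\ \mu\big(\{x:\Rey_\mu(x,r)>\ell(r)\}\big).
\]
\end{defi}

If $\mu$ is the energy of a velocity field of size $U$ in the ball $B(x,r)$, negligible outside, then $\Rey_\mu(x,r)$ is comparable to $Ur$. The quantity $\cC$ is the energy located where the Reynolds number exceeds the threshold $\ell$.

\begin{thm}\label{thmest}
There is a universal constant $C$ with the following property. Let $u$ be a suitable solution with datum $u_0$ and initial energy $\mu_0$. Let $0<a<b$ and let $(I,\ell)$ be a range with $I\subset[a,b]$ and $\Theta(I,\ell)>0$. Then for all $t\ge b^2$,
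\begin{equation}\label{mainest}
\|u(t)\|_{L^2}^2\le\|e^{a^2\Delta}u_0\|_{L^2}^2+\cC(\mu_0;I,\ell)+C\,\frac{\mu_0(\R^3)}{\Theta(I,\ell)^{1/4}}\,\cdotp
\end{equation}
\end{thm}

Here is the heuristic meaning of $\Theta$. At Reynolds number $\ell$, moving energy from the scale $r$ to the scale $2r$ takes a time of order at least $r^2/\ell$. During that time viscosity removes a fraction of order $1/\ell$ of the energy. The integral $\Theta$ adds up these losses over the scales in $I$.

\medskip
Letting $a$ tend to zero leads to the following notion.

\begin{defi}
For a finite nonnegative measure $\mu$, let $\sigma(\mu)$ be the infimum of $\cC(\mu;I,\ell)$ over all ranges such that $I\subset(0,1]$ and $\Theta(I,\ell)=\infty$. The measure $\mu$ is \emph{spread} if $\sigma(\mu)=0$.
\end{defi}

Set $\ell_0(r):=\max(1,\log(1/r))$ and $h(r):=r\,\ell_0(r)^2$. We call a Borel set \emph{thin} if it has zero Hausdorff measure for the gauge $h$, that is, if it can be covered by balls of radii $\rho_i$ with $\sum h(\rho_i)$ arbitrarily small. Thin sets have zero length.

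\begin{prop}\label{propthin}
One has $\sigma(\mu)\le\sup\{\mu(N):N\text{ thin}\}$. In particular a measure which vanishes on thin sets is spread. There are also spread probability measures carried by sets of Hausdorff dimension zero.
\end{prop}

The proof is in Appendix \ref{appre}. To study regularity we shall use either of two assumptions on a sequence $(f_n)$ bounded in $L^2$. We write $\|f\|_{\cM}:=\sup_{x,r}\Rey_{|f|^2dx}(x,r)$. This is a critical Morrey norm, and
\[
\|f\|^2_{\cM}\le\pi\|f\|_{L^\infty_vL^2_h}^2,\qquad\text{where}\quad L^q_vL^2_h:=L^q\big(\R_{x_3};L^2(\R^2)\big).
\]

\begin{assumption}\label{ass1}
For every sequence $(x_n)$ in $\R^3$, the translates $f_n(\cdot+x_n)$ converge weakly to zero, and every vague cluster point of $|f_n(\cdot+x_n)|^2dx$ is spread.
\end{assumption}

\begin{assumption}\label{ass2}
There is a positive sequence $a_n\to0$ such that $\|e^{a_n^2\Delta}f_n\|_{L^2}\to0$ and $\|f_n\|_{\cM}=o(|\log a_n|)$.
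\end{assumption}

\begin{rmk}\label{examples}
Let $\phi\in C_c^\infty(\R^3)$ be nonzero and divergence free. If $n^3\delta_n\to0$, then
\[
f_n(x):=(n\delta_n)^{-3/2}\sum_{k\in\{1,\dots,n\}^3}\phi\Big(\frac{x-k/n}{\delta_n}\Big)
\]
satisfies Assumption \ref{ass1}, since its defect measure is a multiple of the Lebesgue measure on a cube. Each term of the sum has Reynolds number of order $(n^3\delta_n)^{-1/2}$, which can grow at any rate. Moreover $f_n\to0$ in $\dot B^1_{1,1}$, so $f_n$ is asymptotically orthogonal to every sequence bounded in $\dot B^{-1}_{\infty,\infty}$. It therefore cannot be split, in the manner of Calder\'on \cite{Calderon}, into a part bounded in a critical space and a part of small energy.

Assumption \ref{ass2} allows the defect measure to be a Dirac mass. It holds, with $a_n=\eta_n^{1/2}$, for the anisotropic profiles
\[
f_n(x):=\frac1{\eta_n\sqrt{\gamma_n}}\Big(\frac{\eta_n}{\gamma_n}\phi^h,\phi^3\Big)\Big(\frac{x_h}{\eta_n},\frac{x_3}{\gamma_n}\Big),
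\qquad\eta_n,\gamma_n\to0,\quad\gamma_n|\log\eta_n|^2\to\infty .
\]
These are profiles of the type studied in \cite{BG}, multiplied by the large factor $\gamma_n^{-1/2}$.
\end{rmk}

\subsection{Main results}
In what follows, a \emph{limit} of a sequence of Leray solutions means a limit along a subsequence, in the sense of Lemma \ref{lemcompact}. Limits exist whenever the data are bounded in $L^2$.

\begin{thm}\label{thmleray}
Let $u_{0,n}\rightharpoonup u_0$ in $L^2$ be divergence free, with defect measure $\mu$, and let $u_n$ be Leray solutions with data $u_{0,n}$. Then every limit $u$ of $(u_n)$ satisfies
\[
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\le\|u_0\|_{L^2}^2+\sigma(\mu)\qquad\text{for all }t\ge0 .
\]
If $\mu$ is spread, in particular if it vanishes on thin sets, then $u$ is a Leray solution with datum $u_0$.
\end{thm}

The next theorem is a counterpart in the energy space of the weak openness theorem of \cite{BG}.

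\begin{thm}\label{thmreg}
Let $u_0$ and $u_{0,n}=u_0+f_n$ be divergence free, where $u_0\in L^2$ and $(f_n)$ is bounded in $L^2$ and satisfies Assumption \ref{ass1} or Assumption \ref{ass2}. Let $u_n$ be any Leray solutions with data $u_{0,n}$. Then every limit of $(u_n)$ is a Leray solution with datum $u_0$, and
\begin{equation}\label{usc}
\limsup_{n\to\infty}T^\sharp(u_{0,n})\le T^\sharp(u_0).
\end{equation}
If $u_0\in\cG$, with solution $u$, then for every $\tau>0$ the solution $u_n$ is regular on $[\tau,\infty)\times\R^3$ for $n$ large, and
\[
\lim_{n\to\infty}\|u_n-u\|_{L^\infty([\tau,\infty)\times\R^3)}=0 .
\]
\end{thm}

\begin{rmk}
For an arbitrary smooth, compactly supported, divergence free $\phi$, the sequence $n\phi(n\,\cdot)$ satisfies Assumption \ref{ass1}. So the initial layer cannot be removed from Theorem \ref{thmreg} without proving global regularity for all such data. For the same reason Theorem \ref{thmreg} does not contain the result of \cite{BG}, which gives regularity from time zero and allows infinite energy. The gain here is that the critical bound is dropped altogether.
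\end{rmk}

\begin{rmk}
We do not settle the question of weak stability for all sequences. When $\mu$ is a Dirac mass and nothing else is known, Theorem \ref{thmleray} gives no information. We do not know whether the limit can then fail to be a Leray solution, nor whether the power of the logarithm in $h$ is optimal. The local energy inequality is used in an essential way.
\end{rmk}

The first corollary shows that a bound in a single direction is enough. The spaces involved are supercritical for $q<\infty$, and they reduce to $L^2$ at the excluded endpoint $q=2$.

\begin{cor}\label{coraniso}
Let $2<q\le\infty$, and let $u_{0,n}\rightharpoonup u_0$ be divergence free and bounded in $L^2\cap L^q_vL^2_h$. Then every limit of Leray solutions with data $u_{0,n}$ is a Leray solution with datum $u_0$. If moreover $(u_{0,n}-u_0)(\cdot+x_n)\rightharpoonup0$ for every sequence $(x_n)$, then all the conclusions of Theorem \ref{thmreg} hold.
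\end{cor}

The second corollary sharpens Leray's bound on the last singular time.

\begin{cor}\label{corleray}
For every divergence free $u_0\in L^2$ and every range as in Theorem \ref{thmest},
\[
T^\sharp(u_0)\le b^2+C\Big(\|e^{a^2\Delta}u_0\|_{L^2}^2+\cC(|u_0|^2dx;I,\ell)+\Theta(I,\ell)^{-1/4}\|u_0\|^2_{L^2}\Big)^2 .
\]
If $u_{0,n}\rightharpoonup0$ in $L^2$ with defect measure $\mu$, and the measures $|u_{0,n}|^2dx$ are tight, then $\limsup T^\sharp(u_{0,n})\le C\sigma(\mu)^2$.
\end{cor}

\subsection{Notation}
We write $x=(x_h,x_3)$ and $\phi=(\phi^h,\phi^3)$, and $\mathbb P$ is the Leray projector. Balls are open, and $Q_\rho(t,x):=(t-\rho^2,t)\times B(x,\rho)$. The letter $C$ stands for universal constants, unless a dependence is stated. For a suitable solution, $\cT$ is the set of times, of full measure, given by Lemma \ref{lemlei}.

\subsection{General scheme of the proof and organization of the paper}
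The finiteness of the total dissipation provides a scale $r\in I$ and a time $t_*$ with two properties. At time $t_*$ almost no energy is left at scales below $r$, and $t_*$ is much shorter than the turnover time $r^2/\ell(r)$. Wherever the Reynolds number stays below $\ell(r)$, the large scales have then had no time to change. The difficulty is that a small amount of very concentrated energy may travel fast and invade those regions. An average with respect to the initial energy shows that this affects only a small part of it.

\begin{itemize}
\item In Section \ref{secscale} we select $r$ and $t_*$, and we propagate the bound on the Reynolds number.
\item In Section \ref{secdiss} we prove Theorem \ref{thmest}.
\item Section \ref{secweak} contains the proofs of Theorems \ref{thmleray} and \ref{thmreg} and of the corollaries.
\item Appendix \ref{appsol} gathers standard facts on suitable solutions, and Appendix \ref{appre} the properties of $\Rey_\mu$.
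\end{itemize}

Several ingredients are borrowed. Weighted energy estimates go back to \cite{CKN}, and the weight and the pressure estimate of Section \ref{secscale} are those of Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL}. The concentration of energy measures at a blow-up time is studied by Leslie and Shvydkoy \cite{LS}. Gaining a logarithm from a divergent sum over scales is the principle behind \cite{Tao} and behind the refinements \cite{ChoeLewis,LeiRen} of partial regularity. A divergence condition of the same form as $\Theta=\infty$, combined with an average against a measure, is used in \cite{Gauge} to bound singular sets for the hyperdissipative system.

\section{Choice of a scale and control of the local energy}\label{secscale}

In this section and the next one, $u$, $\mu_0$, $a$, $b$ and $(I,\ell)$ are as in Theorem \ref{thmest}. We set
\[
\E:=\mu_0(\R^3),\qquad g(t):=\|\nabla u(t)\|_{L^2},\qquad\e:=\Theta(I,\ell)^{-1/4}.
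\]
Lemma \ref{lemlei} gives
\begin{equation}\label{energy}
\|u(t)\|_{L^2}^2+2\int_0^tg^2\le\E\qquad\text{for all }t\ge0 .
\end{equation}
Hence \eqref{mainest} is trivial when $\e$ is bounded from below, and we may assume $\e\le\e_0$ for a small universal constant $\e_0\le1$.

\begin{lem}\label{lemscale}
There is $r\in I$ such that $t_*:=\e^2r^2/\ell(r)$ belongs to $\cT$ and
\begin{equation}\label{goodscale}
g(t_*)^2\le\frac{2\e^2\E}{r^2},\qquad\int_0^{t_*}g^{3/2}\le t_*\Big(\frac{2\e^2\E}{r^2}\Big)^{3/4}.
\end{equation}
\end{lem}

\begin{proof}
Define
\[
G(t):=g(t)^2+\Big(\frac1t\int_0^tg^{3/2}\Big)^{4/3}.
\]
By Hardy's inequality in $L^{4/3}(\R^+)$ and \eqref{energy}, we have $\int_0^\infty G\le\frac12(1+4^{4/3})\E\le4\E$.

The function $t(r):=\e^2r^2/\ell(r)$ is an increasing homeomorphism of $(0,\infty)$. Since $\ell$ is nonincreasing, $\log(t(r_2)/t(r_1))\ge2\log(r_2/r_1)$ for $r_1<r_2$. The image of the measure $2\,dr/r$ by this map is therefore at most $dt/t$. In particular $t(r)\in\cT$ for almost every $r$, and
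\[
\int_Ir^2G(t(r))\frac{dr}{r\ell(r)}=\frac1{2\e^2}\int_It(r)G(t(r))\frac{2\,dr}{r}\le\frac{2\E}{\e^2}=2\e^2\E\,\Theta(I,\ell).
\]
Thus $r^2G(t(r))\le2\e^2\E$ on a subset of $I$ of positive measure. Any $r$ in that subset with $t(r)\in\cT$ has the required properties.
\end{proof}

We fix this $r$ and put $\Lambda:=r\ell(r)^2$. Since $\ell\ge1$,
\begin{equation}\label{short}
t_*\,r^{-2}\le\e^2\qquad\text{and}\qquad t_*\,\Lambda^{1/2}r^{-5/2}=\e^2 .
\end{equation}
For $x\in\R^3$ let
\[
\Psi_x(y):=\Big(1+\frac{|y-x|^2}{r^2}\Big)^{-1},\qquad
E_x(t):=\int\Psi_x|u(t)|^2,\qquad F_x(t):=\int\Psi_x|\nabla u(t)|^2 .
\]
Note that $\int\Psi_x\,d\mu_0=r\Rey_{\mu_0}(x,r)^2$.

\begin{lem}\label{lemweight}
For all $x\in\R^3$ and $t\ge0$,
\begin{equation}\label{weighted}
E_x(t)\le\int\Psi_x\,d\mu_0+C\int_0^t\big(r^{-2}E_x+r^{-1}E_x^{3/4}F_x^{3/4}+r^{-5/2}E_x^{3/2}\big).
\end{equation}
\end{lem}

\begin{proof}
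We apply Lemma \ref{lemlei}(i) with $\varphi=\Psi_x$, using $|\Delta\Psi_x|\le Cr^{-2}\Psi_x$ and $|\nabla\Psi_x|\le2r^{-1}\Psi_x^{3/2}$. Only the term containing $J$ needs attention.

The Riesz transforms are bounded on $L^q((1+|y|)^{-\delta}dy)$ for $1<q<\infty$ and $0<\delta<3$, because the weight is in the Muckenhoupt class $A_q$ (see \cite[Lemmas 1 and 2]{FL}). We take $q=6/5$ and $\delta=12/5$. After a translation and a dilation, this gives
\[
\|\Psi_xp\|_{L^{6/5}}\le C\|\Psi_x|u|^2\|_{L^{6/5}}
\]
with a universal constant. Let $v:=\Psi_x^{1/2}u$. H\"older's inequality and interpolation yield
\[
\int|J||\nabla\Psi_x|\le\frac Cr\|v\|_{L^{12/5}}^2\|v\|_{L^6}\le\frac Cr\|v\|_{L^2}^{3/2}\|v\|_{L^6}^{3/2}.
\]
Finally $\|v\|_{L^2}^2=E_x$, and Sobolev's inequality gives $\|v\|_{L^6}^2\le C(F_x+r^{-2}E_x)$.
\end{proof}

We shall not absorb the term $F_x^{3/4}$ in the weighted dissipation, since that would shorten the time interval on which $E_x$ is controlled. We bound it on average instead.

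\begin{prop}\label{propgood}
There is a closed set $K'\subset\R^3$ such that
\begin{equation}\label{badmass}
\mu_0(\R^3\setminus K')\le\cC(\mu_0;I,\ell)+C\e^{3/2}\E
\end{equation}
and
\begin{equation}\label{localbound}
E_x(t)\le2\Lambda\qquad\text{for all }x\in K'\text{ and }t\in[0,t_*].
\end{equation}
\end{prop}

\begin{proof}
Let $K:=\{x:\Rey_{\mu_0}(x,r)\le\ell(r)\}$. This set is closed, and its complement has $\mu_0$-measure at most $\cC(\mu_0;I,\ell)$. By Lemma \ref{lemsym}, we have $\int_K\Psi_x(y)\,d\mu_0(x)\le4\Lambda$ for every $y\in\R^3$. Hence
\[
\int_KF_x(t)\,d\mu_0(x)\le4\Lambda\,g(t)^2 .
\]
H\"older's inequality with respect to $\mu_0$ and \eqref{goodscale} give
\[
\int_K\Big(\int_0^{t_*}F_x^{3/4}\Big)d\mu_0(x)\le\E^{1/4}(4\Lambda)^{3/4}\int_0^{t_*}g^{3/2}\le C\e^{3/2}\E\;t_*\Big(\frac\Lambda{r^2}\Big)^{3/4}.
\]
We define
\[
K':=\Big\{x\in K:\int_0^{t_*}F_x^{3/4}\le t_*\Big(\frac\Lambda{r^2}\Big)^{3/4}\Big\}.
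\]
This set is closed, and \eqref{badmass} follows from Chebyshev's inequality.

Let $x\in K'$, and let $Y(t)$ be the right-hand side of \eqref{weighted}. The function $Y$ is continuous and nondecreasing, with $Y(0)\le\Lambda$ and $E_x\le Y$. If $t\le t_*$ and $Y(t)\le2\Lambda$, then the definition of $K'$ and \eqref{short} give
\[
Y(t)\le\Lambda+C\big(t_*r^{-2}\Lambda+t_*r^{-5/2}\Lambda^{3/2}\big)\le(1+C\e^2)\Lambda\le\tfrac32\Lambda,
\]
provided $\e_0$ is small enough. By continuity, $Y\le2\Lambda$ on $[0,t_*]$, which proves \eqref{localbound}.
\end{proof}

\section{Dissipation of the small scales}\label{secdiss}

In this section we prove Theorem \ref{thmest}. The energy at time $t_*$ is estimated separately near $K'$ and away from it.

\subsection{A cut-off function}
Let $(x_i)$ be a maximal family of points of $K'$ with mutual distances at least $r$. Set $B_i:=B(x_i,2r)$, $B_i^*:=B(x_i,4r)$ and $\Omega:=\bigcup_iB_i$. The balls $B_i^*$ have bounded overlap, and the balls $B(x_i,r)$ cover $K'$.

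Fix $\chi\in C_c^\infty(B(0,2))$ with $0\le\chi\le1$ and $\chi=1$ on $B(0,1)$. Define
\[
\chi_i:=\chi\Big(\frac{\cdot-x_i}r\Big),\qquad\theta_i:=\chi_i\prod_{j<i}(1-\chi_j),\qquad\theta:=\sum_i\theta_i=1-\prod_i(1-\chi_i).
\]
Then $0\le\theta\le1$, $\theta=1$ on $K'$, and $\theta_i$ is supported in $B_i$. For $k\le2$, both $|\nabla^k\theta_i|$ and $|\nabla^k\theta|$ are bounded by $Cr^{-k}$.

Let $\widetilde E_i(t):=\int\Psi_{x_i}^2|u(t)|^2$. The function $\Psi_0^2$ decays like $|y|^{-4}$ and the points $x_i$ are $r$-separated, so $\sum_i\Psi_{x_i}^2\le C$. Together with \eqref{energy} and \eqref{localbound}, this gives for $t\le t_*$
\begin{equation}\label{twobounds}
\int_{B_i^*}|u(t)|^2\le C\widetilde E_i(t),\qquad\sup_i\widetilde E_i(t)\le2\Lambda,\qquad\sum_i\widetilde E_i(t)\le C\E .
\end{equation}

\subsection{The energy away from $K'$}

\begin{lem}\label{lemout}
We have
\[
\int(1-\theta)|u(t_*)|^2\le\cC(\mu_0;I,\ell)+C\e^{3/2}\E .
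\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lemlei}(i) with $\varphi=1-\theta$. The initial term is bounded by \eqref{badmass}. The term containing $\Delta\theta$ is at most $Ct_*r^{-2}\E\le C\e^2\E$. It remains to prove that
\begin{equation}\label{flux}
\int_0^{t_*}\Big|\int J\cdot\nabla\theta\Big|\le C\e^2\E .
\end{equation}

Fix a time $t\le t_*$ and an index $i$. Write $p=p_i+\tilde p_i$, where $p_i:=\sum R_jR_k(\mathbf 1_{B_i^*}u^ju^k)$. The Calder\'on--Zygmund inequality gives $\|p_i\|_{L^{3/2}}\le C\|u\|_{L^3(B_i^*)}^2$. The gradient of the kernel of $R_jR_k$ is $O(|y|^{-4})$, so for $y\in B_i$,
\[
|\tilde p_i(y)-\tilde p_i(x_i)|\le Cr\int_{|z-x_i|\ge4r}\frac{|u(z)|^2}{|z-x_i|^4}\,dz\le Cr^{-3}\widetilde E_i .
\]
Since $\int u\cdot\nabla\theta_i=0$, the constant $\tilde p_i(x_i)$ does not contribute to $\int J\cdot\nabla\theta_i$. By \eqref{twobounds}, we also have $\int_{B_i}|u|\le Cr^{3/2}\Lambda^{1/2}$. Therefore
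\begin{equation}\label{oneball}
\Big|\int J\cdot\nabla\theta_i\Big|\le\frac Cr\int_{B_i^*}|u|^3+Cr^{-5/2}\Lambda^{1/2}\widetilde E_i .
\end{equation}
The Gagliardo--Nirenberg inequality on $B_i^*$ and \eqref{twobounds} give
\[
\int_{B_i^*}|u|^3\le C\Lambda^{1/2}\widetilde E_i^{1/4}\Big(\int_{B_i^*}|\nabla u|^2+r^{-2}\widetilde E_i\Big)^{3/4}.
\]
We sum \eqref{oneball} over $i$, using H\"older's inequality, the bounded overlap and \eqref{twobounds}. We obtain
\[
\Big|\int J\cdot\nabla\theta\Big|\le C\Lambda^{1/2}\big(r^{-1}\E^{1/4}g^{3/2}+r^{-5/2}\E\big).
\]
By \eqref{goodscale}, the integral of the right-hand side over $(0,t_*)$ is at most $Ct_*\Lambda^{1/2}r^{-5/2}\E$. In view of \eqref{short}, this proves \eqref{flux}.
\end{proof}

\subsection{The energy near $K'$}

\begin{lem}\label{lemin}
We have $\|u(t_*)-e^{r^2\Delta}u_0\|_{L^2(\Omega)}\le C\e\,\E^{1/2}$.
\end{lem}

\begin{proof}
Let $S:=e^{r^2\Delta}$. Plancherel's formula and \eqref{goodscale} give
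\[
\|u(t_*)-Su(t_*)\|_{L^2}\le r\,g(t_*)\le C\e\,\E^{1/2}.
\]
Next, the equation and the weak continuity of $u$ imply
\[
Su(t_*)-Su_0=\int_0^{t_*}\big(\Delta Su-S\mathbb P\dive(u\otimes u)\big).
\]
The first term of the integrand satisfies $\|\Delta Su\|_{L^2}\le r^{-2}\E^{1/2}$. The kernel of $S\mathbb P\dive$ is bounded by $C(r+|y|)^{-4}$, by the classical estimate on the Oseen tensor \cite{Lemarie}. Hence $|S\mathbb P\dive(u\otimes u)|\le Cr^{-4}\widetilde E_i$ on $B_i$, and \eqref{twobounds} gives
\[
\|S\mathbb P\dive(u\otimes u)\|_{L^2(\Omega)}^2\le Cr^{-5}\sum_i\widetilde E_i^{\,2}\le Cr^{-5}\Lambda\E .
\]
By \eqref{short}, it follows that $\|Su(t_*)-Su_0\|_{L^2(\Omega)}\le C\e^2\E^{1/2}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thmest}}
Since $r\ge a$, we have $\|e^{r^2\Delta}u_0\|_{L^2}\le\|e^{a^2\Delta}u_0\|_{L^2}\le\E^{1/2}$. As $\theta\le\mathbf 1_\Omega$, Lemma \ref{lemin} yields
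\[
\int\theta|u(t_*)|^2\le\|e^{a^2\Delta}u_0\|_{L^2}^2+C\e\E .
\]
Adding the estimate of Lemma \ref{lemout}, we find that $\|u(t_*)\|^2_{L^2}$ is bounded by the right-hand side of \eqref{mainest}. Now $t_*\le r^2\le b^2$ and $t_*\in\cT$. So Lemma \ref{lemlei}(ii) gives $\|u(t)\|_{L^2}\le\|u(t_*)\|_{L^2}$ for all $t\ge b^2$, and \eqref{mainest} follows. \qed

\section{Weak stability}\label{secweak}

\subsection{Proof of Theorem \ref{thmleray}}
By Lemma \ref{lemcompact}, $u$ is a suitable solution with datum $u_0$. Its initial energy is the vague limit of $|u_{0,n}|^2dx$, which is $\mu_0=|u_0|^2dx+\mu$.

Let $(I,\ell)$ be a range with $I\subset(0,1]$ and $\Theta(I,\ell)=\infty$. Fix $b>0$ and $M\ge1$. We apply Theorem \ref{thmest} to the range $(I\cap[a,b],2M\ell)$. Since $\Theta(I\cap[a,b],2M\ell)\to\infty$ as $a\to0$, we obtain
\[
\|u(b^2)\|_{L^2}^2\le\|u_0\|_{L^2}^2+\cC(\mu_0;I,2M\ell)\le\|u_0\|_{L^2}^2+\cC(\mu;I,\ell)+\omega(M),
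\]
where the second inequality and the function $\omega$ come from Lemma \ref{lemadd}. We let $M\to\infty$ and then take the infimum over $(I,\ell)$. This gives
\begin{equation}\label{limitbound}
\|u(s)\|_{L^2}^2\le\|u_0\|_{L^2}^2+\sigma(\mu)\qquad\text{for all }s>0 .
\end{equation}
The energy inequality of the theorem follows from \eqref{limitbound} and Lemma \ref{lemlei}(ii), on letting $s\to0$ in $\cT$. If $\sigma(\mu)=0$, then Lemma \ref{lemlei}(iii) shows that $u$ is a Leray solution. \qed

\subsection{Proof of Theorem \ref{thmreg}}
We first identify the limits of all translates of the sequence.

\begin{lem}\label{lemtrans}
Under the hypotheses of Theorem \ref{thmreg}, every limit of $(u_n)$ is a Leray solution with datum $u_0$. If $|x_n|\to\infty$, then every limit of $u_n(\cdot,\cdot+x_n)$ is zero.
\end{lem}

\begin{proof}
$\bullet$ Suppose that Assumption \ref{ass1} holds. The first statement is Theorem \ref{thmleray}. If $|x_n|\to\infty$, then $u_0(\cdot+x_n)\to0$ in $L^2_{loc}$. So $u_{0,n}(\cdot+x_n)$ converges weakly to zero, and its defect measures are those of $f_n(\cdot+x_n)$. By Theorem \ref{thmleray}, every limit is a Leray solution with zero datum, and hence vanishes.

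\smallskip
\noindent$\bullet$ Suppose that Assumption \ref{ass2} holds. Then $f_n\rightharpoonup0$. We claim that
\begin{equation}\label{nogain}
\limsup_{n\to\infty}\|u_n(t)\|_{L^2}\le\|u_0\|_{L^2}\qquad\text{for all }t>0 .
\end{equation}
Let $I_n:=[a_n,\sqrt t\,]$, and regard $L_n:=1+\|f_n\|_{\cM}$ as a constant threshold. Then $\cC(|f_n|^2dx;I_n,L_n)=0$. Since $|u_{0,n}|^2\le2(|u_0|^2+|f_n|^2)$, Lemma \ref{lemadd} gives for $M\ge1$
\[
\cC(|u_{0,n}|^2dx;I_n,4ML_n)\le2\,\cC\big((|u_0|^2+|f_n|^2)dx;I_n,2ML_n\big)\le2\omega(M),
\]
with $\omega$ independent of $n$. Moreover
\[
\Theta(I_n,4ML_n)=\frac{\log(\sqrt t/a_n)}{4ML_n}\to\infty\qquad\text{and}\qquad\|e^{a_n^2\Delta}u_{0,n}\|_{L^2}\to\|u_0\|_{L^2}.
\]
So \eqref{nogain} follows from Theorem \ref{thmest}, on letting $n\to\infty$ and then $M\to\infty$.

By \eqref{nogain} and Lemma \ref{lemlei}(iii), every limit of $(u_n)$ is a Leray solution with datum $u_0$. Now let $|x_n|\to\infty$ and let $v$ be a limit of $u_n(\cdot,\cdot+x_n)$. After a further extraction, $(u_n)$ has a limit $u$. For each $\rho$, the balls $B(0,\rho)$ and $B(x_n,\rho)$ are eventually disjoint. Weak lower semicontinuity and \eqref{nogain} therefore give
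\[
\|u(t)\|_{L^2}^2+\|v(t)\|_{L^2}^2\le\|u_0\|_{L^2}^2\qquad\text{for all }t>0 .
\]
As $\|u(t)\|_{L^2}\to\|u_0\|_{L^2}$ when $t\to0$, we get $\|v(t)\|_{L^2}\to0$. Lemma \ref{lemlei}(ii) then shows that $v=0$.
\end{proof}

Suppose that \eqref{usc} fails. Along a subsequence, there are then Leray solutions $u_n$ with data $u_{0,n}$ and singular points $(t_n,x_n)$, where $t_n\ge T^\sharp(u_0)+\tau$ for some fixed $\tau>0$. The times $t_n$ are bounded by Lemma \ref{lemlate}, so we may assume that $t_n\to\bar t$.
\begin{itemize}
\item If $(x_n)$ has a cluster point $\bar x$, we take a limit of $(u_n)$ along the corresponding subsequence. It is a Leray solution with datum $u_0$, so it is regular at $(\bar t,\bar x)$.
\item If $|x_n|\to\infty$, we take a limit of the translates $u_n(\cdot,\cdot+x_n)$. It is zero, so it is regular at $(\bar t,0)$.
\end{itemize}
In both cases Lemma \ref{lemcompact} shows that $(t_n,x_n)$ is a regular point of $u_n$ for large $n$ in the subsequence. This contradiction proves \eqref{usc}.

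Now let $u_0\in\cG$ and $\tau>0$. The regularity of $u_n$ on $[\tau,\infty)\times\R^3$ follows from \eqref{usc}. Suppose that the uniform convergence fails. Then there are $\delta>0$ and, along a subsequence, points $(t_n,x_n)$ with $t_n\ge\tau$ such that the essential supremum of $|u_n-u|$ on every neighbourhood of $(t_n,x_n)$ is at least $\delta$. By Lemma \ref{lemlate} we may again assume that $t_n\to\bar t<\infty$.

If $(x_n)$ has a cluster point $\bar x$, then the only possible limit of $(u_n)$ is $u$. By Lemma \ref{lemcompact} the convergence is uniform near $(\bar t,\bar x)$, which is a contradiction. If $|x_n|\to\infty$, then $u_n(\cdot,\cdot+x_n)$ and $u(\cdot,\cdot+x_n)$ both have limit zero. By the same lemma they converge uniformly near $(\bar t,0)$, which is again a contradiction. \qed

\subsection{Proof of Corollaries \ref{coraniso} and \ref{corleray}}

\subsubsection{Proof of Corollary \ref{coraniso}}
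The sequence $f_n:=u_{0,n}-u_0$ is bounded in $L^q_vL^2_h$, say by $A$. Let $\mu$ be a vague cluster point of $|f_n(\cdot+x_n)|^2dx$, for any sequence $(x_n)$. For every open set $U\subset\R$ of finite length, H\"older's inequality gives
\[
\mu(\R^2\times U)\le A^2|U|^{1-2/q}.
\]
A thin set is contained in $\R^2\times U$ with $|U|$ arbitrarily small. So $\mu$ vanishes on thin sets, and it is spread by Proposition \ref{propthin}. The corollary follows from Theorems \ref{thmleray} and \ref{thmreg}. \qed

\subsubsection{Proof of Corollary \ref{corleray}}
For the first statement, apply Lemma \ref{lemlate} from a time $s\in\cT$ larger than $b^2$, bound $\|u(s)\|_{L^2}$ by Theorem \ref{thmest}, and let $s\to b^2$.

For the second one, let $(t_n,x_n)$ be singular points of Leray solutions $u_n$ with data $u_{0,n}$, along a subsequence, and suppose that $t_n\to\bar t>0$. If $|x_n|\to\infty$, then by tightness any limit of $u_n(\cdot,\cdot+x_n)$ has zero initial energy and vanishes. This contradicts Lemma \ref{lemcompact}. So $(x_n)$ has a cluster point $\bar x$, and by the same lemma some limit $u$ of $(u_n)$ is singular at $(\bar t,\bar x)$. Theorem \ref{thmleray} gives $\|u(s)\|_{L^2}^2\le\sigma(\mu)$ for all $s>0$. Lemma \ref{lemlate} then implies $\bar t\le C\sigma(\mu)^2$. \qed

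\appendix

\section{Suitable solutions}\label{appsol}

The facts of this appendix are standard, and we recall their proofs in the form needed above. For a suitable solution and $T<\infty$, interpolation gives $u\in L^3\cap L^{10/3}((0,T)\times\R^3)$. Hence $p\in L^{3/2}$ and $J\in L^1$ on $(0,T)\times\R^3$.

\begin{lem}\label{lemlei}
Let $u$ be a suitable solution with datum $u_0$ and initial energy $\mu_0$.

\noindent{\rm(i)} Let $\varphi\ge0$ be a smooth function on $\R^3$, bounded together with its derivatives of order at most two. Then for all $t\ge0$,
\[
\int\varphi|u(t)|^2+2\int_0^t\!\!\int\varphi|\nabla u|^2\le\int\varphi\,d\mu_0+\int_0^t\!\!\int\big(|u|^2\Delta\varphi+J\cdot\nabla\varphi\big).
\]
{\rm(ii)} There is a set $\cT\subset(0,\infty)$ of full measure such that for $s\in\cT$ and $t\ge s$,
\[
\|u(t)\|_{L^2}^2+2\int_s^t\|\nabla u\|_{L^2}^2\le\|u(s)\|_{L^2}^2 .
\]
{\rm(iii)} If $\limsup_{t\to0}\|u(t)\|_{L^2}\le\|u_0\|_{L^2}$, then $u$ is a Leray solution.
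\end{lem}

\begin{proof}
Since $|u|^2$, $|\nabla u|^2$ and $J$ are integrable on bounded time intervals, truncation in space shows that \eqref{lei} holds for $\phi=\alpha(t)\varphi(x)$, where $0\le\alpha\in C_c^\infty([0,\infty))$ and $\varphi$ is as in (i).

For (i) with $t>0$, take $\alpha=1$ on $[0,t-\delta]$, decreasing to $0$ on $[t-\delta,t]$, and let $\delta\to0$. The function $s\mapsto\int\varphi|u(s)|^2$ is lower semicontinuous by weak continuity, which gives the result. The case $t=0$ follows by letting $t\to0$.

For (ii), let $\cT$ be the set of Lebesgue points of $s\mapsto\|u(s)\|_{L^2}^2$. Argue in the same way with $\varphi=1$ and with $\alpha$ increasing from $0$ to $1$ on $[s,s+\delta]$.

For (iii), the hypothesis and weak continuity give $u(t)\to u_0$ strongly in $L^2$. Let $\beta$ be a smooth nondecreasing function which vanishes near $0$ and equals $1$ on $[1,\infty)$. Apply \eqref{lei} to $\beta(t/\delta)\phi$ and let $\delta\to0$. This gives \eqref{lei} with initial energy $|u_0|^2dx$.
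\end{proof}

We use the following $\e$-regularity theorem (\cite{CKN,Lin}, see also \cite[Lemma 2.2]{ESS}). There is a universal $\e_1>0$ such that, if $u$ is suitable, $Q_\rho(t,x)\subset\R^+\times\R^3$ and
\begin{equation}\label{epsreg}
\rho^{-2}\iint_{Q_\rho(t,x)}\big(|u|^3+|p|^{3/2}\big)<\e_1,
\end{equation}
then $|u|\le C/\rho$ on $Q_{\rho/2}(t,x)$. Moreover $u$ is H\"older continuous there, with a universal exponent and a norm bounded in terms of $\rho$ only.

\begin{lem}\label{lemlate}
Let $u$ be suitable and $s\in\cT$. If $t>s+C\|u(s)\|_{L^2}^4$, then every point $(t,x)$ is regular and $|u(t,x)|\le C(t-s)^{-1/2}$.
\end{lem}

\begin{proof}
Let $\rho^2=t-s$. The Calder\'on--Zygmund and Gagliardo--Nirenberg inequalities and Lemma \ref{lemlei}(ii) give
\[
\rho^{-2}\int_s^t\!\!\int\big(|u|^3+|p|^{3/2}\big)\le C\rho^{-2}\int_s^t\|u\|_{L^2}^{3/2}\|\nabla u\|_{L^2}^{3/2}\le C\big(\|u(s)\|_{L^2}^2/\rho\big)^{3/2}.
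\]
So \eqref{epsreg} holds at $(t,x)$ for all $x$, and likewise at all later times.
\end{proof}

\begin{lem}\label{lemcompact}
Let $u_n$ be Leray solutions whose data $u_{0,n}$ are bounded in $L^2$. Along a subsequence, $|u_{0,n}|^2dx$ converges vaguely to a measure $\mu_0$, and there is a suitable solution $u$ with initial energy $\mu_0$ such that $u_n(t)\rightharpoonup u(t)$ in $L^2$ for all $t\ge0$ and
\[
(u_n,p_n)\to(u,p)\quad\text{in }(L^3_{loc}\times L^{3/2}_{loc})([0,\infty)\times\R^3).
\]
Every regular point of $u$ has a neighbourhood on which $u_n$ is bounded for large $n$ and converges uniformly to $u$.
\end{lem}

\begin{proof}
By the energy inequality, $u_n$ is bounded in $L^\infty_tL^2_x$ and $\nabla u_n$ in $L^2_{t,x}$. So $\partial_tu_n$ is bounded in $L^{4/3}(0,T;H^{-1})$ for each $T$. The Ascoli and Aubin--Lions lemmas and the bound in $L^{10/3}$ give the convergence of the velocities.

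For $\rho'>2\rho$, the part of $p_n$ generated by the region $|y|>\rho'$ is $O(\rho'^{-3})$ on $B(0,\rho)$, uniformly in $n$. The part generated by $B(0,\rho')$ converges in $L^{3/2}$. This proves the convergence of the pressures. One can then pass to the limit in the equation and in \eqref{lei}.

Let $(t,x)$ be a regular point of $u$. The same splitting of the pressure shows that $p$ belongs to $L^\infty_tL^2_x$ near $(t,x)$. Hence \eqref{epsreg} holds for $u$ on $Q_\rho(t+\rho^2/8,x)$ when $\rho$ is small. By strong convergence it also holds for $u_n$ when $n$ is large. So $u_n$ is bounded in a H\"older norm on a fixed neighbourhood of $(t,x)$, and it converges uniformly there.
\end{proof}

\section{The Reynolds number of a measure}\label{appre}

We write $k_r(x):=r/(r^2+|x|^2)$, so that $\Rey_\mu(\cdot,r)^2=k_r*\mu$. This function is continuous.

\begin{lem}\label{lemsym}
Let $K:=\{x:\Rey_\mu(x,r)\le L\}$. Then $\int_Kk_r(x-y)\,d\mu(x)\le4L^2$ for every $y\in\R^3$.
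\end{lem}

\begin{proof}
We may assume that $K$ is not empty. Let $x^*$ be a point of $K$ closest to $y$. For $x\in K$ we have $|x-x^*|\le2|x-y|$, and hence $k_r(x-y)\le4k_r(x-x^*)$. Integrating in $x$ gives the bound $4\Rey_\mu(x^*,r)^2\le4L^2$.
\end{proof}

\begin{lem}\label{lemadd}
Let $u_0\in L^2$ and $A>0$. There is a function $\omega$, depending only on $u_0$ and $A$, with $\omega(M)\to0$ as $M\to\infty$, such that
\[
\cC(|u_0|^2dx+\mu;I,2M\ell)\le\cC(\mu;I,\ell)+\omega(M)
\]
for all $M\ge1$, all ranges $(I,\ell)$ and all measures $\mu$ of mass at most $A$.
\end{lem}

\begin{proof}
Fix $r\in I$ and set $L:=\ell(r)$ and $\mu_0:=|u_0|^2dx+\mu$. Let $Z:=\{x:\Rey_{\mu_0}(x,r)>2ML\}$, and let $K$ be as in Lemma \ref{lemsym}. On $Z\cap K$ we have $k_r*|u_0|^2>M^2L^2$. Chebyshev's inequality and Lemma \ref{lemsym} give
\[
\mu(Z\cap K)\le\frac1{M^2L^2}\int_Kk_r*|u_0|^2\,d\mu\le\frac{4\|u_0\|_{L^2}^2}{M^2}\,\cdotp
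\]
Also $\mu(Z\setminus K)\le\cC(\mu;I,\ell)$.

Next, $k_r(x)\le1/|x|$, and $1/|x|$ belongs to $L^{3,\infty}$. Since $L\ge1$, the Lebesgue measure of $Z$ is at most $C(A+\|u_0\|_{L^2}^2)^3M^{-6}$. So $\int_Z|u_0|^2$ tends to zero as $M\to\infty$, uniformly in $r$, $\ell$ and $\mu$. Adding the three contributions proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propthin}]
For an integer $M\ge1$, let $K_M$ be the closed set of points $x$ such that $\mu(B(x,\rho))\le M^2h(\rho)$ for all $\rho>0$. Let $N:=\R^3\setminus\bigcup_MK_M$.

For each $M$, every $x\in N$ is the centre of a ball with $\mu(B(x,\rho))>M^2h(\rho)$. These radii are bounded, since $h(\rho)\ge\rho$. By Vitali's covering lemma, $N$ is covered by balls $B(x_i,5\rho_i)$ such that the balls $B(x_i,\rho_i)$ are disjoint and of this kind. As $h(5\rho)\le5h(\rho)$, we get $\sum h(5\rho_i)\le5\mu(\R^3)/M^2$. Hence $N$ is thin.

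If $x\in K_M$, a decomposition into dyadic annuli gives for all $r>0$
\[
r\Rey_\mu(x,r)^2\le\mu(B(x,r))+\sum_{j\ge0}4^{-j}\mu(B(x,2^{j+1}r))\le5M^2r\,\ell_0(r)^2 .
\]
The range $((0,1],3M\ell_0)$ has $\Theta=\infty$, so $\sigma(\mu)\le\mu(\R^3\setminus K_M)$. Letting $M\to\infty$ gives $\sigma(\mu)\le\mu(N)$.

For the last statement we build a Cantor measure, starting from the unit cube. At step $j$ there are $N_j$ disjoint cubes of side $s_j$, each of mass $1/N_j$. Divide them into equal cubes of side $\rho_j\le\min(N_js_j^3,s_j/4)$, which share the mass equally. In each of these keep a concentric cube of side $s_{j+1}<\rho_j$, so small that $N_{j+1}s_{j+1}^{1/j}\le1/j$. The limit measure $\mu$ is carried by a set of Hausdorff dimension zero.

Each cube of side $\rho_j$ has mass at most $\rho_j^2$, so $\mu(B(x,\rho))\le C\rho^3/\rho_j$ for $\rho\ge\rho_j$. Since $\mu$ is supported in the unit cube, summation over dyadic annuli gives $\Rey_\mu(x,r)\le C$ for $x$ in that cube and $r\in[\rho_j,2\rho_j]$. Taking $I=\bigcup_j[\rho_j,2\rho_j]$ and a large constant threshold shows that $\sigma(\mu)=0$.
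\end{proof}

\end{document}
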